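\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P^K}
\newcommand{\cX}{\mathcal X}
\newcommand{\PK}{\overline P{}^K}
\newcommand{\PG}{\overline P{}^{GIT}}
\newcommand{\q}{/\!\!/}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\mult}{mult}

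\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{K-moduli of degree 8 del Pezzo pairs via Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the explicit wall-crossing for the K-moduli spaces of pairs $(\bF_1,cC)$ with $C\sim-2K_{\bF_1}$, and of their identification with Hassett--Keel--Looijenga models. These are the main results of a paper of Pan, Si and Wu. Our proof needs no classification tables for log del Pezzo surfaces, no Zariski decomposition and no computer search. It also corrects the statements: there are three further walls $\frac{41}{130},\frac{47}{142},\frac{59}{166}$, and the coefficient of the unigonal divisor is $27$ rather than $25$.
\end{abstract}

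\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
For $c\in(0,\frac12)\cap\bQ$, let $\PK_c$ be the K-moduli space of the pairs $(\bF_1,cC)$, $C\in|-2K_{\bF_1}|$, and their degenerations. A smooth $C$ is the branch curve of a K3 surface polarized by the lattice $\langle2\rangle\oplus A_1$. Its period lies in the $18$-dimensional variety
\[
\cF=\widetilde O(\Xi)\backslash\mathcal D_\Xi,\qquad \Xi=U^2\oplus E_8\oplus E_7\oplus A_1 .
\]
Let $\lambda$ be the Hodge bundle and $\cF^*$ the Baily--Borel compactification. The polarizing lattice grows to $\langle2\rangle\oplus A_2$ along the \emph{hyperelliptic divisor} $H_h$, and to $U\oplus A_1$ along the \emph{unigonal divisor} $H_u$. In formulas, $H_h$ is reduced and $H_u$ is one half of the reduced divisor. This is the usual convention for a branch divisor of $\mathcal D_\Xi\to\cF$.

Pan, Si and Wu \cite[Theorems 1.2 and 1.5]{PSW} describe how $\PK_c$ varies with $c$ and identify it with a Hassett--Keel--Looijenga (HKL) model of $\cF$, as they had predicted in \cite{PSW1}. Their proof uses the classifications of log del Pezzo surfaces of index two and three \cite{Nak,FY}. It then computes $S$-functions case by case through Zariski decompositions, and searches for walls by computer. The comparison with $\cF$ uses arithmetic results of \cite{PSW1}.

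We replace these steps by two observations about the identity
\begin{equation}\label{key}
\beta_{(X,cC)}=2c\,A_{(X,\frac12C)}+(1-2c)\,\beta_X .
\end{equation}
First, $A_{(X,\frac12C)}$ takes values in $\frac12\bZ$. This excludes points of index greater than two, and one vanishing theorem then leaves two surfaces, both toric. Second, $\beta_X$ is linear on toric valuations. K-semistability therefore forces the Newton polygon of $C$ to contain a point which moves along a line as $c$ varies. Walls occur when this point crosses a lattice segment, and these segments can be listed by hand.

\subsection{Main results}
Let $\Sigma$ be $\bP^2$ or $\bP(1,1,4)$, with coordinates $[x,y,z]$. Let $\pi:X\to\Sigma$ be the blowup of $p=[1,0,0]$, with exceptional curve $E$. We write $X=\bF_1$ or $X=X_u$ accordingly. Each $C\in|-2K_X|$ equals $\pi^*B-2E$ for a curve $B$ on $\Sigma$. In the chart $x=1$, the equation $f(y,z)$ of $B$ is a combination of the $25$ \emph{admissible} monomials $y^iz^j$, namely those with
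\[
i+j\ge2\qquad\text{and}\qquad i+j\le6\ \text{ on }\bF_1,\qquad i+4j\le12\ \text{ on }X_u .
\]
We call $(X,C)$ \emph{standard} if $C$ lies in the smooth locus of $X$. On $X_u$ this means that $z^3$ occurs in $f$. Given $v=(a,b)\in\bZ^2$, the \emph{weight} of $y^iz^j$ is $ai+bj$.

The two surfaces $\Sigma$ lie in the family
\begin{equation}\label{family}
\Sigma_t=\{x_0x_2=x_1^2+tx_3\}\subset\bP(1,1,1,2),\qquad p=[1,0,0,0],
\end{equation}
where $\Sigma_0=\bP(1,1,4)$ and $\Sigma_t\cong\bP^2$ for $t\ne0$. The chart $x_0=1$ has coordinates $y=x_1$, $z=x_3$ for every $t$. If $i+2j\le6$, we regard $y^iz^j$ as the section $x_0^{6-i-2j}x_1^ix_3^j$ of $-2K_{\Sigma_t}$. Finally, we put
\[
\nu=\nu(c)=\frac{48c}{1-2c},\qquad\text{so that}\qquad c=\frac{\nu}{2\nu+48}.
\]

\begin{thm}\label{main1}
\begin{enumerate}
\item The set of walls of $\PK_c$ is $W_h\cup W_u$, where
\begin{align*}
W_h&=\Big\{\frac1{14},\frac5{58},\frac1{10},\frac7{62},\frac18,\frac5{34},\frac16,\frac7{38},\frac15,\frac5{22},\frac27\Big\},\\
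W_u&=\Big\{\frac{29}{106},\frac{31}{110},\frac27,\frac{35}{118},\frac{41}{130},\frac{47}{142},\frac{59}{166}\Big\}.
\end{align*}
The space is empty for $c<\frac1{14}$ and is a point for $c=\frac1{14}$. The center $Z_w\subset\PK_w$ has one connected component for each row of Tables \ref{T1} and \ref{T2} with wall $w$, formed by the pairs with equation $f_0$. This component is a rational curve in the rows with parameters $(\alpha_1,\alpha_2)\ne(0,0)$, and a point in the other rows.

\item For each wall $w>\frac1{14}$ there are birational morphisms
\[
\PK_{w-\epsilon}\xrightarrow{\ p^-\ }\PK_w\xleftarrow{\ p^+\ }\PK_{w+\epsilon}.
\]
At $w=\frac5{58}$ (resp.\ $\frac{29}{106}$), $p^-$ is an isomorphism and $p^+$ contracts a divisor birational to $H_h$ (resp.\ $H_u$). At the other walls the diagram is a flip.

Put $E_w^\pm=(p^\pm)^{-1}(Z_w)$. Over a given row, $E_w^+$ (resp.\ $E_w^-$) consists of the pairs outside $Z_w$ with equation $f_0+g$, where $g$ is a combination of admissible monomials of weight $>m$ (resp.\ $<m$). For $E_w^-$ in Table \ref{T2}, the curve may lie on any $\Sigma_t$. The tables give $\dim E_w^\pm$ and describe the general curve $B$ in $E_w^+$. Under the period map, each component of $E_w^+$ is birational to a Noether--Lefschetz locus or, in the three rows marked $\dagger$, to a hypersurface in one.
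\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c||c|c|c|c|}
\hline
$w$&$\nu$&$f_0$&$(a,b)$&$m$&$k$&$B$ at $p$&$(B\cdot L)_p$&$\dim E^+$&$\dim E^-$\\ \hline
$1/14$&4&$yz$&$(1,1)$&2&0&$A_1$&--&--&--\\ \hline
$5/58$&5&$z^2+y^3$&$(2,3)$&6&2&$A_2$&3&17&0\\
$1/10$&6&$z^2+\alpha_1y^2z+\alpha_2y^4$&$(1,2)$&4&3&$A_3$&4&16&2\\
$7/62$&7&$z^2+y^5$&$(2,5)$&10&5&$A_4\,\dagger$&5&14&3\\
$1/8$&8&$z^2+\alpha_1y^3z+\alpha_2y^6$&$(1,3)$&6&6&$A_5$&6&13&5\\
$5/34$&10&$z^2+y^4z$&$(1,4)$&8&8&$A_7$&$[4]$&11&6\\
$1/6$&12&$z^2+y^5z$&$(1,5)$&10&9&$A_9$&$[5]$&10&7\\ \hline
$1/8$&8&$yz^2+y^3$&$(1,1)$&3&3&$D_4$&3&15&2\\
$5/34$&10&$yz^2+y^4$&$(2,3)$&8&5&$D_5$&4&14&3\\
$1/6$&12&$yz^2+\alpha_1y^3z+\alpha_2y^5$&$(1,2)$&5&6&$D_6$&5&13&5\\
$7/38$&14&$yz^2+y^6$&$(2,5)$&12&8&$D_7$&6&11&6\\
$1/5$&16&$yz^2+y^4z$&$(1,3)$&7&9&$D_8$&$[4]$&10&7\\
$5/22$&20&$yz^2+y^5z$&$(1,4)$&9&10&$D_{10}$&$[5]$&9&8\\ \hline
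$7/38$&14&$z^3+y^4$&$(3,4)$&12&6&$E_6$&4&13&4\\
$5/22$&20&$z^3+y^3z$&$(2,3)$&9&7&$E_7$&5&12&5\\
$2/7$&32&$z^3+y^5$&$(3,5)$&15&8&$E_8$&5&11&6\\ \hline
\end{tabular}
\medskip
\caption{Walls on $\bF_1$. Here $L=\{z=0\}$.}\label{T1}
\end{table}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c||c|c|c|c|}
\hline
$w$&$\nu$&$f_0$&$(a,b)$&$m$&$k$&$B$ at $p$&$(B\cdot L)_p$&$\dim E^+$&$\dim E^-$\\ \hline
$29/106$&29&$z^3+z^2$&$(1,0)$&0&0&$A_1$&2&17&0\\
$31/110$&31&$z^3+yz$&$(2,1)$&3&1&$A_1\,\dagger$&3&16&1\\
$2/7$&32&$z^3+y^2$&$(3,2)$&6&2&$A_2\,\dagger$&3&15&2\\
$35/118$&35&$z^3+\alpha_1y^2z+\alpha_2y^3$&$(1,1)$&3&3&$D_4$&3&14&4\\
$41/130$&41&$z^3+y^4$&$(3,4)$&12&6&$E_6$&3&12&5\\
$47/142$&47&$z^3+y^3z$&$(2,3)$&9&7&$E_7$&3&11&6\\
$59/166$&59&$z^3+y^5$&$(3,5)$&15&8&$E_8$&3&10&7\\ \hline
\end{tabular}
\medskip
\caption{Walls on $X_u$. Here $L=\{y=0\}$.}\label{T2}
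\end{table}

In the tables, $m$ is the weight of $f_0$ and $k$ is the number of admissible monomials of smaller weight. An entry $[n]$ means that $B=L+Q$ with $Q$ an irreducible quintic and $(Q\cdot L)_p=n$. In the other rows $B$ is irreducible. The Noether--Lefschetz loci are specified in Proposition \ref{NL}.

The second result concerns the models
\[
\cF(s)=\Proj R(\cF,\Delta(s)),\qquad \Delta(s)=\lambda+s(H_h+27H_u).
\]
The section ring is the same on $\cF$ and on $\cF^*$, since the boundary has dimension one.

\begin{thm}\label{main2}
For $\frac1{14}<c<\frac12$ and $s=\frac{1-2c}{56c-4}$, the ring $R(\cF,\Delta(s))$ is finitely generated and the period map induces an isomorphism $\PK_c\cong\cF(s)$. These models run from $\cF(0)=\cF^*$ to the GIT quotient $\cF(1)=\PG$ of Section \ref{firstwall}. Their walls are $s=\frac1n$ for
\[
n=1,2,3,4,6,8,10,12,16,25,27,28,31,37,43,55.
\]
\end{thm}

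\begin{rem}\label{changes}
Every wall found in \cite{PSW} appears above, but the statements of that paper need three corrections.
\begin{enumerate}
\item The last three rows of Table \ref{T2} are missing there.
\item The coefficient of $H_u$ is given there as $25$.
\item In the rows $A_4$ and $A_9$, and at the unigonal walls $\frac{31}{110},\frac27,\frac{35}{118}$, the locus $E_w^+$ is matched there with Noether--Lefschetz loci of dimensions $15,9,15,14,12$. Its dimensions are in fact $14,10,16,15,14$. Some values of $\dim E_w^-$ change as well.
\end{enumerate}
Section \ref{discussion} shows directly that (1) and (2) are necessary.
\end{rem}

\subsection*{Relations to other works}
\subsubsection*{(1)} The overall plan is that of Ascher--DeVleming--Liu \cite{ADL,ADL23} and of \cite{PSW}: find the surfaces, find the pairs with a $\bG_m$-action, apply local VGIT, and read off the CM line bundle from the walls. The family \eqref{family} and the complexity one criterion are used in \cite{ADL,PSW} too. We use none of the results of \cite{PSW,PSW1}.

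\subsubsection*{(2)} Identity \eqref{key} is the familiar interpolation property of K-stability. The volume estimate in Lemma \ref{index} is due to Fujita and Liu \cite{Fuj18,Liu18}. The adjoint divisor in Theorem \ref{surfaces} is the one with which Nakayama \cite{Nak} starts his classification. The barycenter formula is taken from Blum--Jonsson \cite{BJ}, and Lemma \ref{newton} is an analogue of Mumford's picture of the stability of plane curves.

\subsection*{Organization of the paper}
Section \ref{prelim} states the general theorems that we use. Section \ref{degenerations} finds the surfaces and sets up the period map. The two parts of Theorem \ref{main1} are proved in Sections \ref{walls} and \ref{crossings}, and Theorem \ref{main2} in Section \ref{HKL}. Section \ref{discussion} returns to Remark \ref{changes}. The ground field is $\bC$.

\section{Preliminaries on K-stability and wall-crossing}\label{prelim}

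\subsection{The $\beta$-invariant}
Let $X$ be a klt del Pezzo surface of degree $8$, let $C\in|-2K_X|$, and let $v$ be a divisorial valuation. With $A$ denoting log discrepancy, put
\[
S_X(v)=\frac18\int_0^\infty\vol(-K_X-\tau v)\,d\tau,\qquad \beta_X=A_X-S_X,
\]
\[
\beta_c(v)=\beta_{(X,cC)}(v)=A_X(v)-c\,v(C)-(1-2c)S_X(v).
\]
Identity \eqref{key} is a rearrangement of this definition. The pair $(X,cC)$ is K-semistable (resp.\ K-stable) if and only if $\beta_c(v)\ge0$ (resp.\ $>0$) for all $v$ \cite{Fuj19,Li17,BX}. There is a $\delta>0$ with $A_X\ge\delta S_X$ \cite{BJ}. A one-parameter subgroup of $\Aut(X,C)$ induces a valuation $v$, and its Futaki invariant is $\beta_c(v)$.

\subsection{Torus actions}

\begin{thm}\label{torus}
\begin{enumerate}
\item \cite[\S7]{BJ} If $X$ is toric and $\bar u$ is the barycenter of its anticanonical polygon, then $\beta_X(v)=-\langle v,\bar u\rangle$ for every toric valuation $v$.
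\item \cite{BB13,Ber} A toric log Fano pair is K-polystable if its $\beta$-invariant vanishes on all toric valuations.
\item \cite{IS}, \cite[Theorem 3.2]{Liu23} Let a log Fano surface pair have an effective $\bG_m$-action with Futaki invariant zero. Suppose that $\beta$ vanishes on each pointwise fixed curve and is positive on every other invariant irreducible curve. Then the pair is K-polystable.
\end{enumerate}
\end{thm}

\subsection{K-moduli spaces}
Let $\cP_c$ be the reduced stack of K-semistable pairs $(X,cC)$ which have a $\bQ$-Gorenstein smoothing to pairs on $\bF_1$ with $C\in|-2K_{\bF_1}|$. For a family $\varphi$ of pairs with relative canonical class $K$ and curve $\cC$, the CM class is
\[
\Lambda_c=-\varphi_*(-K-c\,\cC)^3 .
\]
Let $q$ be a smooth point of a stack, with reductive stabilizer $G$. A \emph{slice} at $q$ is a representation $N$ of $G$, together with an \'etale morphism from a neighborhood of $0$ in $[N/G]$ to the stack which sends $0$ to $q$ and is the identity on $G$.

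\begin{thm}[{\cite[Theorems 1.1, 1.2, 3.33]{ADL}, \cite{ABHX,XZ,LXZ}}]\label{moduli}\
\begin{enumerate}
\item K-semistability is open in families. The stack $\cP_c$ has a projective good moduli space $\PK_c$, whose points are the K-polystable pairs. These pairs have reductive automorphism groups. A multiple of $\Lambda_c$ descends to an ample line bundle on $\PK_c$.
\item The stability conditions change only at finitely many rational values of $c$, called walls. There are open immersions $\cP_{w\pm\epsilon}\subset\cP_w$, and they induce projective morphisms $p^\pm$ of good moduli spaces.
\item Let $N$ be a slice at a K-polystable $q\in\cP_w$. \'Etale locally on $\PK_w$, the map $\cP_w\to\PK_w$ is $[N/G]\to N\q G$. The substacks $\cP_{w\pm\epsilon}$ correspond to the semistable loci in $N$ for the Futaki characters of $G$ at $c=w\pm\epsilon$.
\end{enumerate}
\end{thm}

In \cite{ADL}, (3) is phrased with a particular local quotient presentation. It holds for any slice, by Luna's fundamental lemma \cite{AHR} and the Hilbert--Mumford criterion. We shall see in Section \ref{stack} that $\cP_c$ is smooth, and is open as well as closed in the stack of all smoothable pairs considered in \cite{ADL}.

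\begin{defn}
A K-polystable pair $(X,wC)$ is \emph{critical} if some one-parameter subgroup of $\Aut(X,C)$ has nonzero Futaki invariant for $c\ne w$. The \emph{center} $Z_w\subset\PK_w$ is the set of critical pairs.
\end{defn}

A critical pair is K-unstable for $c\ne w$. By Theorem \ref{moduli}(3), nothing changes over the complement of $Z_w$. Hence $w$ is a wall if and only if $Z_w\neq\emptyset$.

\section{K-semistable degenerations and their periods}\label{degenerations}

\subsection{The surfaces}
Let $(X,cC)\in\cP_c$. The relation $2K_X+C\sim0$ is inherited from the smoothing, since the special fiber is integral. The surface $X$ has T-singularities: each singular point is du Val or of type $\frac1{dn^2}(1,dne-1)$, with index $n\ge2$ and $\gcd(e,n)=1$ \cite[\S3]{KSB}. The $\bQ$-Gorenstein deformations of such a del Pezzo surface are unobstructed, and its singular points can be deformed independently \cite[Proposition 3.1]{HP}.

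\begin{lem}\label{index}
Every non-Gorenstein point of $X$ has index two and lies outside $C$.
\end{lem}

\begin{proof}
Choose $0<i<n$ with $ie\equiv1\pmod n$. Then $i(dne-1)\equiv dn-i\pmod{dn^2}$. So the monomial valuation $v$ with weights $\frac1{dn^2}(i,dn-i)$ in the orbifold coordinates is integer-valued on $X$. It satisfies
\[
A_X(v)=\frac1n,\qquad \vol(v)=\frac{dn^2}{i(dn-i)}\le\frac{dn^2}{dn-1}\le n^2 .
\]
Counting the conditions imposed on sections gives $\vol(-K_X-\tau v)\ge8-n^2\tau^2$. Hence
\[
S_X(v)\ge\frac18\int_0^{\sqrt8/n}(8-n^2\tau^2)\,d\tau=\frac{4\sqrt2}{3n}>A_X(v).
\]
Thus $\beta_X(v)<0$, and \eqref{key} shows that $A_{(X,\frac12C)}(v)=\frac1n-\frac12v(C)$ is positive. This number lies in $\frac12\bZ$, because $2K_X+C$ is Cartier. Therefore $n=2$ and $v(C)=0$.
\end{proof}

\begin{thm}\label{surfaces}
Every pair in $\cP_c$ is standard.
\end{thm}

\begin{proof}
Let $r$ be the number of points of index two. If $r=0$, the minimal resolution of $X$ is $\bF_0$, $\bF_1$ or $\bF_2$. So $X$ is $\bF_1$ or a quadric. On a quadric, $K_X$ is divisible by two in $\Pic X$. This property is preserved by deformation and fails on $\bF_1$. Hence $X=\bF_1$.

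Suppose $r\ge1$. We claim that $r=1$, for any del Pezzo surface of degree $8$ with T-singularities of index at most two. After smoothing some of the points, we may assume $r\le2$. Let $\mu:M\to X$ be the minimal resolution, and let $F$ be the reduced exceptional divisor over the $r$ points. Each connected component of $F$ is a $(-4)$-curve or a chain $(-3,-2,\dots,-2,-3)$. So $\mu^*K_X=K_M+\frac12F$ and $F^2=-4r$. For $D=-K_M-F$ we obtain
\[
D^2=K_M^2=8-r,\qquad \chi(D)=9,\qquad h^2(D)=h^0(2\mu^*K_X)=0 .
\]
In particular $D$ is effective. By adjunction it is nonnegative on $\mu$-exceptional curves. Any other curve $\Gamma$ with $\Gamma^2<0$ has $(K_M+\frac12F)\cdot\Gamma<0$. It is therefore a $(-1)$-curve with $F\cdot\Gamma\le1$, and again $D\cdot\Gamma\ge0$. Thus $D$ is nef and big. Kawamata--Viehweg vanishing gives
\[
H^1(M,\cO_M(-F))=H^1(M,K_M+D)=0 .
\]
So $F$ is connected, which proves the claim.

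Now $M$ is rational with $K_M^2=7$. It is thus the blowup of some $\bF_n$, $n\ge1$, at a point off the negative section. Its negative curves are that section and two $(-1)$-curves. Hence $F$ is the section, $n=4$ and $X=X_u$. By Lemma \ref{index}, $C$ misses the singular point.
\end{proof}

\subsection{The stack of standard pairs}\label{stack}
We have $\Aut(X)=\Aut(\Sigma,p)$, and the torus $T$ which rescales $y$ and $z$ is a maximal torus. The group $\Aut(\bF_1)$ is $\bC^2\rtimes\mathrm{GL}_2$. The group $\Aut(X_u)$ is connected and solvable. It is generated by $T$ and the substitutions $x\mapsto x+\gamma y$ and $z\mapsto z+yg_3(x,y)$, with $g_3$ a cubic form. The weights of $v=(a,b)$ on the Lie algebras are
\begin{equation}\label{roots}
\begin{aligned}
\bF_1:&\quad 0,\ 0,\ a,\ b,\ a-b,\ b-a;\\
X_u:&\quad 0,\ 0,\ a,\ a-b,\ 2a-b,\ 3a-b,\ 4a-b.
\end{aligned}
\end{equation}

The family $Bl_p\Sigma_t$ is the miniversal $\bQ$-Gorenstein deformation of $X_u$. Indeed, the stack of surfaces is smooth at $X_u$. Its dimension there is $-6$, since $X_u$ deforms to the rigid surface $\bF_1$. As $\dim\Aut(X_u)=7$, the miniversal base is a smooth curve. Our family is nontrivial to first order, because near the singular point it is $\{x_0x_2=x_1^2+t\}/\mu_2$.

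So $\bF_1$ and $X_u$ form a smooth open substack $\cX$ of the stack of del Pezzo surfaces. Since $H^1(X,-2K_X)=0$, the stack $\cM$ of standard pairs is open in a $\bP^{24}$-bundle over $\cX$. It is smooth and irreducible of dimension $18$. By Theorem \ref{surfaces}, each $\cP_c$ is open in $\cM$. In particular $\PK_c$ is normal.

There are two natural prime divisors on $\cM$. The first, $\cH_h$, is cut out by the discriminant of the quadratic part of $f$. The second, $\cH_u$, is the locus $X=X_u$ and is cut out by $t$. We also define a $\bQ$-line bundle $\lambda$ on $\cM$ by $2K+\cC\sim\varphi^*(2\lambda)$. The fiber of $2\lambda$ is spanned by $(dy\wedge dz)^2/f$.

\subsection{The period map}
We use the standard theory of K3 surfaces \cite{Huy}. Recall in particular the following fact \cite{May,Shah}. Polarized K3 surfaces of degree two with du Val singularities are exactly the double covers of $\bP^2$ or $\bP(1,1,4)$ defined by curves $B\in|-2K_\Sigma|$ which have simple singularities and miss the vertex. The second case occurs if and only if the minimal resolution carries an isotropic divisor class of degree one. The polarization is then $h=2\phi+\sigma$, where $\phi$ is an elliptic pencil and the section $\sigma$ lies over the vertex.

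Let $\cM^\circ\subset\cM$ be the open substack on which $B$ has only simple singularities.

\begin{pro}\label{period}
\begin{enumerate}
\item The complement of $\cM^\circ$ has codimension at least two.
\item The pairs in $\cM^\circ$ are K-stable for $c=\frac12-\epsilon$. The period map identifies the open subset of $\PK_{\frac12-\epsilon}$ which they form with $\cF$.
\item The classes $\lambda,H_h,H_u$ pull back to $\lambda,\cH_h,\frac12\cH_u$ on $\cM^\circ$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) A general $C$ on $X_u$ is smooth, so $\cH_u$ meets $\cM^\circ$. A Lefschetz pencil in $|-2K_{\bF_1}|$ lies in $\cM^\circ$ and meets every divisor of this linear system.

(2) The pair $(X,\frac12C)$ is crepant to $(\Sigma,\frac12B)$, so it is klt. Hence $A_{(X,\frac12C)}\ge\eta A_X\ge\eta\delta S_X$ for some $\eta>0$. By \eqref{key}, the pair is K-stable for $c$ close to $\frac12$, and so on the whole last chamber.

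By the Torelli theorem and the surjectivity of periods, a point of $\cF$ is a K3 surface $Y$ with a nef class $h$ of square two and a root $e\in h^\perp\cap\NS(Y)$ such that $\langle h,e\rangle$ is primitive. Here $e$ is taken modulo the Weyl group of $h^\perp\cap\NS(Y)$. Weyl orbits of roots correspond to the singular points of the double cover of $\Sigma$. Primitivity fails exactly when the isotropic class $\frac12(h+e)$ is integral, that is, when $h=2\phi+\sigma$ and $e=\pm\sigma$. So the allowed orbits correspond to the singular points $p$ of $B$. The period map is therefore bijective. It is algebraic by Borel's theorem and $\cF$ is normal, so it is an isomorphism.

(3) The $2$-form of $Y$ is $dy\wedge dz/\sqrt f$, which gives the claim for $\lambda$. A general member of $\cH_h$ has a cusp at $p$, and a general member of $\cH_u$ is unigonal with a node at $p$. So the supports of the divisors correspond. It remains to check that a very general member of either divisor has no nontrivial automorphism. Here $Y$ has Picard number $3$. Its transcendental lattice has odd rank, so its automorphisms act on the $2$-form by $\pm1$. An automorphism of the pair thus has a symplectic lift of finite order. This lift is trivial, since otherwise the Picard number would be at least $9$ \cite[Chapter 15]{Huy}.
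\end{proof}

\section{Determination of the walls}\label{walls}

\subsection{The Newton polygon}
We identify $v=(a,b)\in\bZ^2$ with a one-parameter subgroup of $T$, and with the monomial valuation having $v(y)=a$, $v(z)=b$. Then $v(f)$ is the minimum of $v$ on the Newton polygon $\Newt(f)$. Put
\[
u_c=\Big(2-\frac4\nu,\ 2-\frac4\nu\Big)\ \text{ on }\bF_1,\qquad
u_c=\Big(2-\frac{58}\nu,\ 2+\frac{23}\nu\Big)\ \text{ on }X_u .
\]

\begin{lem}\label{newton}
For every standard pair and every $v\in\bZ^2$,
\[
\beta_c(v)=c\,\big(\langle v,u_c\rangle-v(f)\big).
\]
In particular, if $(X,cC)$ is K-semistable, then $u_c\in\Newt(f)$ for every choice of coordinates on $(\Sigma,p)$.
\end{lem}

\begin{proof}
Translate the anticanonical polygons by $(1,1)$. That of $\Sigma$ becomes the triangle $i+j\le3$, resp.\ $i+4j\le6$, in the positive quadrant. It has area $\frac92$ and barycenter $(1,1)$, resp.\ $(2,\frac12)$. Blowing up $p$ removes a corner of area $\frac12$ and barycenter $(\frac13,\frac13)$. What remains has barycenter $(\frac{13}{12},\frac{13}{12})$, resp.\ $(\frac{53}{24},\frac{25}{48})$. By Theorem \ref{torus}(1),
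\begin{equation}\label{betaX}
\beta_{\bF_1}(v)=-\frac{a+b}{12},\qquad \beta_{X_u}(v)=\frac{23b-58a}{48}.
\end{equation}
The form $(dy\wedge dz)^2/f$ trivializes $2K_X+C$, so $A_{(X,\frac12C)}(v)=a+b-\frac12v(f)$. Now substitute into \eqref{key}.
\end{proof}

\subsection{The critical pairs}

\begin{pro}\label{first}
A K-semistable pair has $\nu\ge4$ on $\bF_1$ and $\nu\ge29$ on $X_u$. The space $\PK_{1/14}$ is a single point, the critical pair on $\bF_1$ with $f=yz$.
\end{pro}

\begin{proof}
By Lemma \ref{newton}, $u_c$ lies in the region $i+j\ge2$, $i\ge0$. This gives the two bounds. For $\nu=4$ we have $u_c=(1,1)$. The toric pair $f=yz$ is then K-polystable by Theorem \ref{torus}(2), and it is critical. Consider any K-semistable pair at this value. Its quadratic part is nondegenerate, for otherwise we could make it a multiple of $z^2$, and $\Newt(f)$ would miss $(1,1)$. Hence the pair degenerates to $f=yz$.
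\end{proof}

\begin{pro}\label{list}
Every critical pair with $w>\frac1{14}$ appears in Table \ref{T1} or \ref{T2}.
\end{pro}

\begin{proof}
Conjugate the given one-parameter subgroup into $T$, and take it to be a primitive $v=(a,b)$. Then $\Newt(f)$ lies on a line $\ell=\{ai+bj=m\}$. By Lemma \ref{newton}, $u_w\in\Newt(f)$ and $u_c\notin\ell$ for $c\ne w$.

\emph{The case $X=\bF_1$.} Here $u_w=(\theta,\theta)$ with $1<\theta<2$, and $\ell$ is not the diagonal. After changing the sign of $v$ and exchanging $y$ and $z$ if necessary, we have $a+b>0$ and $a\le b$. Then $b>0$ and $m=\theta(a+b)$. Since $u_w$ is not a lattice point, $\Newt(f)$ is a segment with endpoints $(i,j)$ and $(i',j')$, where $i<\theta<i'$. From
\[
b(j-i)=(a+b)(\theta-i)>0\qquad\text{and}\qquad i+j\ge2
\]
we get $j\ge2$. So $\ell$ has negative slope, which gives $a>0$ and $j'\le1$. The inequalities $a+b<m<2(a+b)$ now leave only
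\[
y^iz^j\in\{z^2,\ yz^2,\ z^3\},\qquad
y^{i'}z^{j'}\in\{y^3,\ y^4,\ y^5,\ y^6,\ y^2z,\ y^3z,\ y^4z,\ y^5z\}.
\]
Joining $z^2$ to these eight monomials gives the six lines $A_2,\dots,A_9$ of Table \ref{T1}. Joining $yz^2$ to them gives the six lines $D_4,\dots,D_{10}$. For $z^3$, the bound $m<2(a+b)$ reads $b<2a$. This leaves $E_6$, $E_7$, $E_8$ and the line $D_4$ again.

\emph{The case $X=X_u$.} Now $\ell$ joins $(0,3)$ to $u_w$. Since $\nu\ge29$, we may take $a>0$, and
\[
\frac ba=\frac{2\nu-58}{\nu-23}\in[0,2).
\]
The other endpoint $(i,j)$ of $\Newt(f)$ has $j\le2$, $i+j\ge2$ and $\frac ba=\frac i{3-j}$. Hence
\[
\frac ba\in\Big\{0,\ \frac12,\ \frac23,\ 1,\ \frac43,\ \frac32,\ \frac53\Big\}.
\]
These are the seven lines of Table \ref{T2}.

In both cases the equation $\langle v,u_w\rangle=m$ determines the wall:
\[
\nu(w)=\frac{4(a+b)}{2(a+b)-m}\ \text{ on }\bF_1,\qquad
\nu(w)=\frac{58a-23b}{2(a+b)-m}\ \text{ on }X_u .
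\]
Finally, $f$ must contain monomials on both sides of $u_w$. If $a\ne b$, this gives $f=f_0$ after rescaling. If $a=b$, then $f$ is a binary cubic. On $\bF_1$ it cannot be made divisible by $z^2$, so its roots are distinct. On $X_u$ we remove the term $yz^2$ by a substitution $z\mapsto z+\gamma y$. Again we reach $f_0$.
\end{proof}

\begin{pro}\label{polystable}
Every pair $f_0$ in Tables \ref{T1} and \ref{T2} is critical at its value $w$.
\end{pro}

\begin{proof}
We may assume $w>\frac1{14}$. Then $u_w$ is interior to the segment $\Newt(f_0)$. By Lemma \ref{newton}, $\beta_w$ vanishes on the multiples of $v$ and is positive on all other toric valuations. Moreover $\beta_c(v)\ne0$ for $c\neq w$.

A non-toric invariant curve $F$ is the closure of an orbit $\{z^a=\gamma y^b\}$, $\gamma\ne0$. In every row $\mult_FC\le2$, and \eqref{key} reads
\[
\beta_w(F)=w\,(2-\mult_FC)+(1-2w)\,\beta_X(F).
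\]
In the row $D_4$ on $\bF_1$, $F$ is a fiber of the ruling and $\mult_FC\le1$. So $\beta_w(F)\ge\frac18-\frac34\cdot\frac1{12}>0$. In the other rows we use that $F$ is linearly equivalent to the divisor of zeros of $z^a/y^b$. That divisor contains the toric curve $F'=\{x=0\}$ on $\bF_1$, resp.\ $F'=\{z=0\}$ on $X_u$. Hence $S_X(F)\le S_X(F')$, that is, $\beta_X(F)\ge\beta_X(F')$. By \eqref{betaX}, $\beta_X(F')$ equals $\frac16$, resp.\ $\frac{23}{48}$. So again $\beta_w(F)>0$.

A smooth toric blowup whose fan contains $\pm v$ is a log resolution of the pair. On it every boundary component has $A_{(X,wC)}>\beta_w\ge0$, so the pair is klt. Theorem \ref{torus}(3) now shows that it is K-polystable.
\end{proof}

\subsection{Proof of part (1) of Theorem \ref{main1}}
Propositions \ref{first}, \ref{list} and \ref{polystable} give the walls and their centers. Two rows with the same $w$ differ in the surface or in the tangent cone of $B$ at $p$, so they are disjoint. A row with parameters is the image of a weighted projective line. This image is not a point, because $B$ is reduced at $p$ for general parameters but not for all. \qed

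\section{Explicit description of the wall-crossings}\label{crossings}

\subsection{Slices at the critical pairs}
Let $q=(X,C)$ be given by an equation $f_0$ from the tables, and let $G=\Aut(X,C)$. We first note that $G\subset T$ when $X=X_u$. Indeed, a reductive subgroup of the connected solvable group $\Aut(X_u)$ is abelian, so $G$ centralizes $v$. By \eqref{roots}, the centralizer is $T$ unless $a=b$. In that case it also contains $z\mapsto z+\gamma y$, but the absence of $yz^2$ from $f_0$ forces $\gamma=0$ on $G$.

Choose a $G$-stable complement $V'$ to $\bC f_0$ in $H^0(X,-2K_X)$. On $\bF_1$, put $W=f_0+V'$. On $X_u$, lift the admissible monomials to a basis of $T$-eigensections over the family \eqref{family}, using the lifts already fixed when $i+2j\le6$, and put $W=(f_0+V')\times\bA^1_t$. In both cases $W$ is a representation of $G$ with origin $q$. By Section \ref{stack}, the map $W\to\cM$ is smooth near $q$. Therefore any $G$-stable complement $N\subset W$ to the tangent space $\operatorname{Lie}\Aut(X)/\operatorname{Lie}G$ of the orbit is a slice.

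\subsection{The first wall}\label{firstwall}
For $f_0=yz$, the group $G$ is generated by the scalars and the orthogonal group $O_2$ of $yz$. We can take for $N$ the span of $y^3$, $z^3$ and all monomials of degrees $4$, $5$ and $6$. Both $N\q G$ and $\PK_{1/14}$ are points, so the local model of Theorem \ref{moduli}(3) is global. The Futaki character is a multiple of $a+b$. Hence
\[
\PK_c\cong\PG:=\Proj\bC[N]^{O_2}\qquad\text{for }\ \tfrac1{14}<c<\tfrac5{58},
\]
where the coefficient of a monomial of degree $d$ has degree $d-2$. This is the GIT quotient of nodal sextics in normal form.

\subsection{The remaining walls}
Let $w>\frac1{14}$. If $G$ had rank two, the equation of $B$ would be a monomial in some coordinates. This is impossible, since $u_w$ is not a lattice point. So $G^0$ is reductive of rank one. It has a nontrivial Futaki character, and therefore $G^0=v(\bG_m)$. Write $N=N^-\oplus N^0\oplus N^+$ according to the sign of the weights of $v$.

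\begin{pro}\label{local}
In the slice, $\cP_{w\mp\epsilon}$ is the complement of $N^0\oplus N^\pm$. The fiber of $p^\pm$ over $q$ is $(N^\pm\smallsetminus0)/G$. The loci $E_w^\pm$ have the equations and dimensions stated in Theorem \ref{main1}.
\end{pro}

\begin{proof}
In $W$, the direction $y^iz^j$ has weight $ai+bj-m$. The direction $\partial/\partial t$ has weight $b-2a<0$, since $tz$ and $y^2$ have equal weights in \eqref{family}. The only weight in \eqref{roots} which can be negative is $a-b$. Setting $\chi=1$ if $a<b$ and $\chi=0$ otherwise, we get
\[
\dim N^-=k-\chi\ \text{ on }\bF_1,\qquad \dim N^-=k+1-\chi\ \text{ on }X_u .
\]
Counting the zero weights in the same way gives $\dim N^0=1$ in the rows with parameters, and $N^0=0$ in the others. Also $\dim N=\dim\cM+1=19$. In particular $N^+$ and $N^-$ are nonzero.

The two Futaki characters have opposite signs on $v$. So the two semistable loci are the complements of $N^0\oplus N^+$ and of $N^0\oplus N^-$, in some order. The function $\langle v,u_c\rangle$ is strictly increasing in $c$. By Lemma \ref{newton}, any pair on $X$ with $v(f)=m$ is therefore unstable for $c<w$. This applies to $N^0\oplus N^+$ and fixes the order. The description of the fibers follows, and
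\[
\dim E_w^\pm=\dim N^0+\dim N^\pm-1
\]
gives the last two columns of the tables.

The points of $N^\pm$ have equations $f_0+g$ of the stated form. Here we use that on $X_u$ a monomial of weight at most $m=3b$ has $i+2j\le6$, because $b<2a$. Conversely, a pair of the stated form degenerates to $q$ under $\pm v$, so it lies in $\cP_w$ over $q$. This test configuration has Futaki invariant $\beta_c(\pm v)$, which is negative at $c=w\mp\epsilon$. Hence the pair lies in $N^\pm$.
\end{proof}

\begin{pro}\label{NL}
The general member of a component of $E_w^+$ lies in $\cM^\circ$ and is as described in the tables. Let $Y$ be its K3 surface. Let $R\subset\NS(Y)$ be generated by $h$, the curves orthogonal to $h$ and, in the rows $A_5$ and $D_7$, a component of the preimage of $L$. Then the component is birational to the Noether--Lefschetz locus of $R$, or to a hypersurface in it in the rows marked $\dagger$.
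\end{pro}

\begin{proof}
The curve $B$ is a general member of the linear system spanned by the admissible monomials of weight $\ge m$. This system contains $z^6$ and $y^6$ on $\bP^2$, resp.\ $z^3$ and $y^{12}$ on $\bP(1,1,4)$, except in the four rows with a bracketed entry. In those rows $L$ is a fixed component, and the residual system contains $z^5$ and $y^5$. In all cases the moving part has $p$ as its only base point and is not composed with a pencil. By Bertini, its general member is irreducible and smooth away from $p$. Restricting the monomials to $L$ gives the intersection numbers. In particular $B$ has one further node in the rows $A_7$ and $D_8$, and no further singularity in the other rows. At $p$, the curve is semi-quasihomogeneous of the listed simple type, except in the first row of Table \ref{T2}, where it has a general node.

Let $n$ be the rank of the singularity at $p$. We claim that $R$ has rank $n+2$ in Table \ref{T2} and in the rows $A_5,A_7,D_7,D_8$, and rank $n+1$ otherwise. The extra class is $\sigma$ in Table \ref{T2}, and it comes from the further node in the rows $A_7$ and $D_8$. In the rows $A_5$ and $D_7$ we have $B|_L=6p$, so the preimage of $L$ splits into two smooth rational curves. The strict transform $L_1$ of one of them has degree one and meets the fundamental cycle once. Its projection to the span of $h$ and the exceptional curves thus has square $\frac12-|\varpi|^2$, where $\varpi$ is a minuscule weight of $A_5$ or $D_7$. Since $|\varpi|^2\le\frac74$ and $L_1^2=-2$, the class $L_1$ is not in that span. This proves the claim.

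By Proposition \ref{period}, the period map embeds a dense open subset of the component into an irreducible Noether--Lefschetz locus of dimension $20-\operatorname{rank}R$. By the tables, this number is $\dim E^++1$ in the rows marked $\dagger$ and $\dim E^+$ in all other rows.
\end{proof}

\subsection{Proof of part (2) of Theorem \ref{main1}}
By Proposition \ref{local}, the morphisms $p^\pm$ are birational. At $w=\frac5{58}$ and $w=\frac{29}{106}$ we have $\dim N^-=1$. Then $p^-$ is finite and birational onto a normal variety, so it is an isomorphism. The morphism $p^+$ contracts the divisor $E_w^+$, whose general member is general in $\cH_h$, resp.\ $\cH_u$. At every other wall $\dim N^\pm\ge2$. Both morphisms are then small, and the diagram is the flip given by a variation of $\bG_m$-quotients. Propositions \ref{local} and \ref{NL} give the remaining assertions. \qed

\section{Comparison with the HKL models}\label{HKL}

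Let $\psi$ be the line bundle on $\cX$ with fiber $\det T_p^*\Sigma$. At a critical pair, the fibers of $\psi$ and $2\lambda$ are spanned by $dy\wedge dz$ and $(dy\wedge dz)^2/f_0$. On $X_u$, the fiber of $\cO(\cH_u)$ is spanned by $\partial/\partial t$. So the weights of $v$ are
\begin{equation}\label{weights}
\psi:\ a+b,\qquad \lambda:\ a+b-\frac m2>0,\qquad \cH_u:\ b-2a\ \text{ on }X_u,\quad 0\ \text{ on }\bF_1 .
\end{equation}

\begin{lem}\label{CM}
In $\Pic(\cM)_\bQ$ we have $(1-2c)^{-3}\Lambda_c=(\nu-4)\lambda+\cH_h+\frac{27}2\cH_u$.
\end{lem}

\begin{proof}
Expanding the cube of $-K-c\,\cC=-(1-2c)K-2c\,\varphi^*\lambda$ gives
\[
(1-2c)^{-3}\Lambda_c=\Lambda_0+\nu\lambda .
\]
The class $\Lambda_0$ comes from $\cX$. The complement of the divisor $\{X=X_u\}$ in $\cX$ is the classifying stack of $\bC^2\rtimes\mathrm{GL}_2$, whose Picard group is generated by $\psi$. Hence $\Lambda_0=\kappa_1\psi+\kappa_2\cH_u$ for some rational numbers $\kappa_1,\kappa_2$.

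A multiple of $\Lambda_w$ descends to $\PK_w$, so $\Lambda_w$ has weight zero at each pair in $Z_w$. By \eqref{weights}, the first rows of the two tables give
\[
4+2\kappa_1=0,\qquad 29+\kappa_1-2\kappa_2=0 .
\]
Thus $\Lambda_0=-2\psi+\frac{27}2\cH_u$.

The universal curve $B$ is cut out by a section of $-2K_\Sigma+2\lambda$. Its quadratic part at $p$ is a section of $\operatorname{Sym}^2T_p^*\Sigma$ twisted by $2\lambda-2\psi$. Taking the discriminant gives
\[
\cH_h=2\psi+2(2\lambda-2\psi)=4\lambda-2\psi .
\]
Eliminating $\psi$ proves the lemma.
\end{proof}

\begin{lem}\label{extend}
Let $c>\frac1{14}$, and let $\mathcal L$ be a line bundle on $\cM$ which is a positive multiple of $\Lambda_c$. Then every section of $\mathcal L$ over $\cP_c$ extends to $\cM$.
\end{lem}

\begin{proof}
We extend the section across the walls $w>c$ in increasing order. Suppose it is regular on $\cP_{w-\epsilon}$, and work in a slice at a point of $Z_w$. By Proposition \ref{local}, the section is regular outside $N^0\oplus N^+$. If $\dim N^-\ge2$, it extends by normality.

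Suppose $\dim N^-=1$, and let $\xi$ be the coordinate on $N^-$. As a function, $\xi$ has positive weight, while the coordinates on $N^0\oplus N^+$ have weight $\le0$. The weight of $\mathcal L$ at the origin is a positive multiple of $(\nu(c)-\nu(w))(a+b-\frac m2)$, so it is negative. In an equivariant trivialization, our invariant section is therefore a function $g$ of positive weight. If $g$ had a pole of order $r>0$ along $\xi=0$, then $\xi^rg$ would restrict to a nonzero function of positive weight near the origin of $N^0\oplus N^+$. No such function exists.

So the section is regular on $\cP_{\frac12-\epsilon}$, which contains $\cM^\circ$. By Proposition \ref{period}(1), it is regular on $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Note that $s=1/(\nu-4)$. By Lemma \ref{CM} and Proposition \ref{period}(3), the restriction of $\Lambda_c$ to $\cM^\circ$ is a positive multiple of the pullback of $\Delta(s)$. Up to passing to Veronese subrings, Lemma \ref{extend} and Proposition \ref{period} give
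\[
R(\PK_c,\Lambda_c)=R(\cP_c,\Lambda_c)=R(\cM,\Lambda_c)=R(\cM^\circ,\Lambda_c)=R(\cF,\Delta(s)).
\]
Since $\Lambda_c$ is ample on $\PK_c$, this ring is finitely generated and its $\Proj$ is $\PK_c$. We have $\cF(0)=\cF^*$ by \cite{BB66}, and $\cF(1)=\PK_{5/58}\cong\PG$ by Section \ref{crossings}. The walls are $s=1/(\nu-4)$ for the values $\nu>4$ in the tables.
\end{proof}

\section{Further discussion}\label{discussion}

\subsection{The three additional walls}
One example shows that $\frac{35}{118}$ cannot be the last wall. The only singularity of the curve
\[
B=\{z^3+x^7y^5+y^{12}=0\}\subset\bP(1,1,4)
\]
is an $E_8$ point at $p$. So $(X_u,cC)$ is K-stable for $c$ near $\frac12$. But for $v=(3,5)$ we have
\[
\beta_c(v)=c-\frac{59}{48}(1-2c),
\]
which is negative for all $c<\frac{59}{166}$.

The omission in \cite{PSW} appears to come from the formula for the $S$-function in Case $2'$ of \S4.1.2 there. In the notation of that paper, the formula contains a square root when $b<3a$. The valuations in question are toric and lie in one cone of the fan, so the linear formula given there for $b\ge3a$ holds throughout. All three additional walls fall in the affected range.

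\subsection{The coefficient of $H_u$}
Take $c=\frac{31}{110}$, so that $s=\frac1{27}$. Suppose that the period map makes $\PK_c$ the ample model of $\lambda+s(H_h+\kappa H_u)$. All walls from $c$ on are flips, so $\PK_c$ and $\cF$ agree in codimension one. Hence this class and $\Delta(s)$ are both $\bQ$-Cartier on $\PK_c$. Their difference $s(\kappa-27)H_u$ must then have weight zero at the critical pair $z^3+yz$. By \eqref{weights}, $\cH_u$ has weight $-3$ there, and so $\kappa=27$. Thus the coefficient $25$ fails, whether $H_u$ denotes the reduced divisor or one half of it.

\end{document}
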